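\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[hidelinks]{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Bun}{\mathrm{Bun}}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{main}{Main Theorem}
\newtheorem*{maincor}{Main Corollary}

\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{question}{Question}

\theoremstyle{remark}
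\newtheorem{rmk}[thm]{Remark}

\title[Unexpected subbundles on \'etale covers]{General vector bundles on curves acquire unexpected subbundles on \'etale covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The degrees of the subbundles of a general vector bundle on a curve are predicted by a dimension count. We show that this prediction does not survive pullback, even to an \'etale cover fixed in advance. Every complex curve of genus at least two has an \'etale cover $D$ on which all pulled-back bundles of rank two have Segre invariant at most $(\frac34+\eps)(g_D-1)$, whereas the predicted value is at least $g_D-1$. The prediction fails in every higher rank as well, and on a suitable ramified cover all Segre invariants become negligible compared with the degree of the cover. As applications, we find \'etale covers on which no bundle of a given rank is very stable, and we prove that every ample bundle of rank two on a curve of genus two is globally generated on an \'etale cover.
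\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Let $C$ be a curve of genus $g \ge 2$. All curves in this paper are smooth, connected and projective over $\CC$, and a \emph{cover} is a finite morphism of curves $f \colon D \to C$. We write $g_D$ for the genus of $D$. If $E$ is a vector bundle of rank $r$ and $0<k<r$, the $k$th \emph{Segre invariant} of $E$ is
\[
	s_k(E) = \min \{\, k \deg E - r \deg F \mid F \subset E \text{ a subsheaf of rank } k \,\}.
\]
Thus $s_k(E)$ is small exactly when $E$ has a rank $k$ subbundle of large degree. It does not change when $E$ is twisted by a line bundle.

The Quot scheme of subsheaves attaining the minimum has expected dimension $s_k(E)-k(r-k)(g-1)$. For a general bundle this number is nonnegative and as small as congruences permit (\cite{Lan83}, \cite{Hir88}):
\begin{equation}\label{eq:generic}
	k(r-k)(g-1) \le s_k(E) \le k(r-k)(g-1)+r-1.
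\end{equation}

\subsection{First motivation}\label{ss:motivation1}

A cover $f \colon D \to C$ transports bundles in two directions, and in each direction one would like to know how much of the behavior of a general bundle is retained. For direct images this is the subject of a conjecture of Beauville (\cite{Bea00}, see also \cite{CLV26}). For pullbacks, stability has been studied in \cite{BP21} and \cite{Wei22}, and the relation between covers and families of maximal subbundles in \cite{BR00}. The Segre invariants measure how stable a bundle is. Pulling back subbundles gives
\begin{equation}\label{eq:monotone}
	s_k(f^*E) \le \deg f \cdot s_k(E),
\end{equation}
and the problem is whether anything more than the rounding term in (\ref{eq:generic}) can be lost.

\begin{question}\label{q:segre}
Fix a cover $f \colon D \to C$. Does a general bundle $E$ of rank $r$ and given degree on $C$ satisfy
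\[
	s_k(f^*E) \ge \deg f \cdot k(r-k)(g-1)\,?
\]
\end{question}

The cover is chosen before the bundle. When $f$ is \'etale the right side equals $k(r-k)(g_D-1)$, so the question asks whether the Quot schemes of $f^*E$ with negative expected dimension are empty. This would hold if $f^*E$ were \emph{very stable}, meaning that it has no nonzero nilpotent Higgs field. Laumon proved that a general bundle on any curve of genus at least two is very stable (\cite{Lau88}).

\subsection{Second motivation}\label{ss:motivation2}

Biswas and Parameswaran proved that every ample bundle on $C$ becomes globally generated on some cover (\cite{BP06}, see also \cite{BKP24}). Their covers are allowed to ramify.

\begin{question}\label{q:generation}
Which ample bundles on $C$ become globally generated on an \'etale cover?
\end{question}

The two questions are linked, since a nonzero section of $f^*E$ spans a line subbundle of nonnegative degree. A positive answer to Question \ref{q:segre} would therefore imply that a very general rank two bundle of degree less than $g-1$ has no sections on any \'etale cover.

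\subsection{Results}\label{ss:results}

We show that the answer to Question \ref{q:segre} is negative, on every curve and in every rank.

\begin{main}
Let $C$ be any curve of genus $g \ge 2$, let $r \ge 2$, and let $\eps>0$.
\begin{enumerate}[(a)]
\item There is an \'etale cover $f \colon D \to C$ such that
\[
	s_1(f^*E) \le \left( \tfrac34+\eps \right)(g_D-1)
\]
for every bundle $E$ of rank two on $C$.
\item Let $d$ be prime to $r$. There is an \'etale cover $f \colon D \to C$ such that
\[
	s_1(f^*E) < (r-1)(g_D-1)
\]
for every bundle $E$ of rank $r$ and degree $d$ on $C$.
\item There is a cover $f \colon D \to C$, possibly ramified, such that
\[
	s_k(f^*E) \le \eps \deg f
\]
for every bundle $E$ of rank $r$ on $C$ and all $0<k<r$.
\end{enumerate}
\end{main}

The covers in (a) and (b) are explicit. For example, on the cover with group $H_1(C,\ZZ/2)$, every rank two bundle of even degree has
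\[
	s_1(f^*E) \le 3g \cdot 4^{g-1}, \qquad \text{while} \qquad g_D-1 = (4g-4) \cdot 4^{g-1}.
\]

\begin{maincor}
Let $C$ be any curve of genus $g \ge 2$.
\begin{enumerate}[(a)]
\item For each $r \ge 2$ there is an \'etale cover $f \colon D \to C$ such that $f^*E$ is not very stable for any bundle $E$ of rank $r$ on $C$.
\item Every ample bundle of rank two and degree greater than $\frac34(g-1)$ becomes globally generated on an \'etale cover. In particular, when $g=2$ this is true of every ample bundle of rank two.
\end{enumerate}
\end{maincor}

\begin{proof}[Sketch of proof of Main Theorem (a)]
Fix $p \in C$. As $x$ moves in $C$, the line bundles $A$ with $A^2 \simeq K_C(x+p)$ form an \'etale cover $D$ of degree $n=4^g$. Let $V$ be the rank three bundle of traceless endomorphisms of a general $E$ of even degree. For a general point $(x,A)$ of $D$, a section $\sigma$ of $V \otimes A$ is determined by its value at $p$, and this value can be prescribed. The determinant of $\sigma$ is a differential with at most simple poles at $p$ and $x$. By the residue theorem, if $\sigma(p)$ is nilpotent then so is $\sigma(x)$. Hence a single line in $E_p$ determines a line in $E_x$, and these lines form a subbundle of $f^*E$.

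The construction breaks down only where $V \otimes A(-p)$ has cohomology. This happens along a divisor of class $3\theta$ in the Jacobian. Because $A$ is a square root, it moves half as fast as $x$, and so it meets this divisor $3gn/4$ times rather than $3gn$ times. That number bounds $s_1(f^*E)$.
\end{proof}

The closest earlier result is Raynaud's construction, by means of the multiplication maps of the Jacobian, of semistable bundles that have unexpected sections after twisting by \emph{every} line bundle of degree zero (\cite{Ray82}). The Main Theorem exhibits a similar phenomenon with line bundles replaced by bundles of higher rank. The map $V_p \to V_x$ above is a Szeg\H{o} kernel (compare \cite{Fay73}), and the use of the residue theorem for a quadratic form with values in $K_C$ goes back to Mumford (\cite{Mum71}). Square roots of $K_C(x+p)$ also describe the spin fields of free fermions in conformal field theory, though we need nothing from that subject.

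\subsection*{Plan of paper}
\S\ref{s:background} collects facts about Segre invariants and Jacobians. \S\ref{s:consequences} deduces the Main Corollary from the Main Theorem. Parts (a), (b) and (c) of the Main Theorem are then proved in \S\ref{s:rank_two}, \S\ref{s:coprime} and \S\ref{s:ramified}, which can be read independently of one another.

\subsection*{Summary of what is and is not settled}
\begin{enumerate}
\item Question \ref{q:segre} is answered in the negative, also for \'etale covers. It is the counterpart for pullbacks of questions long studied for direct images, but we do not know a place where it is recorded as a conjecture.
\item Question \ref{q:generation} is answered completely only for bundles of rank two in genus two. We do not know whether all ample bundles are generated on \'etale covers.
\item We do not know the best constant in Main Theorem (a), or even whether it is positive.
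\end{enumerate}

\section{Background on Segre invariants and Jacobians}\label{s:background}

\subsection{Segre invariants}\label{ss:segre}

We will use the bound of Mukai and Sakai (\cite{MS85}), due to Nagata in rank two (\cite{Nag70}): every bundle of rank $r$ on a curve of genus $g$ satisfies
\begin{equation}\label{eq:MS}
	s_k(E) \le k(r-k)g.
\end{equation}

Let $\Bun_{r,d}$ be the stack of bundles of rank $r$ and degree $d$ on $C$. It is smooth and irreducible. This reduces each part of the Main Theorem to the case of a general bundle.

\begin{lem}\label{l:specialize}
Fix a cover $f \colon D \to C$ and a number $s$. If $s_k(f^*E) \le s$ for all $E$ in a nonempty open substack of $\Bun_{r,d}$, then the same holds for all $E$ in $\Bun_{r,d}$.
\end{lem}

\begin{proof}
Let $e$ be the least integer with $kd \deg f - re \le s$. The inequality says that $f^*E$ has a rank $k$ subsheaf of degree at least $e$, or equivalently of degree exactly $e$. This is a closed condition because relative Quot schemes are proper. Now use irreducibility.
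\end{proof}

\subsection{Line bundles on the Jacobian}\label{ss:jacobian}

Fix $p \in C$. Let $J=\Pic^0(C)$, let $j \colon C \to J$ be the map $x \mapsto \OO_C(x-p)$, and let $\Theta$ be a line bundle on $J$ representing the principal polarization $\theta$. Write $t_\beta$ for translation by $\beta$ and $[m]$ for multiplication by $m$. Let $\cP$ be the Poincar\'e bundle on $C \times J$ that is trivial on $\{p\} \times J$. On a product $C \times T$ we denote the projection to $T$ by $\pi$, and we omit pullbacks from the factors in our notation.

The following facts are standard (see \cite{BL04}).
\begin{enumerate}[(J1)]
\item The map $j$ induces isomorphisms on $H_1(-,\ZZ)$, $H^1(-,\OO)$ and $\Pic^0$. Moreover $\deg j^*\Theta = g$, and $j^*(t_\beta^*\Theta \otimes \Theta^{-1}) \simeq \beta^{-1}$ for all $\beta \in J$.
\item If $W$ is a bundle of rank $w$ on $C$, then $\det R\pi_*(W \otimes \cP)$ has class $-w\theta$. This follows from Grothendieck--Riemann--Roch.
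\item Let $\cT$ be a line bundle of class $m\theta$ with $m \ge 1$. Then $h^0(\cT)=m^g$ and $H^1(\cT)=0$, and $\cT$ is globally generated if $m \ge 2$. The \emph{theta group} of $\cT$ consists of the pairs of a point $\tau \in J[m]$ and an isomorphism $t_\tau^*\cT \simeq \cT$. It acts irreducibly on $H^0(\cT)$ (\cite{Mum66}, \S1).
\item There is a line bundle $\kappa$ on $C$ with $\kappa^2 \simeq K_C$ and $H^0(\kappa)=0$.
\end{enumerate}
To see (J4), take a symmetric theta divisor. By (J3), the doubles of its translates under $J[2]$ span a base point free linear system, so one of these translates misses the origin.

\subsection{The homology covers}\label{ss:homology}

For $m \ge 1$, set
\[
	C_m = \{\, (x,N) \in C \times J \mid N^m \simeq \OO_C(x-p) \,\},
\]
with projections $f \colon C_m \to C$ and $a \colon C_m \to J$. Thus $[m] \circ a = j \circ f$. By (J1), $C_m$ is connected, and $f$ is \'etale and Galois with group $J[m]$.

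\begin{lem}\label{l:degrees}
Let $n=m^{2g}$ be the degree of $f$. Then
\[
	\deg a^*\Theta = \frac{gn}{m^2} \qquad \text{and} \qquad \deg\, (f,a)^*\cP = -\frac{2gn}{m}.
\]
\end{lem}

\begin{proof}
Since $[m]^*\theta=m^2\theta$, we have $m^2 \deg a^*\Theta = \deg f^*j^*\Theta = gn$. Since $(1 \times [m])^*\cP \simeq \cP^m$, we have $m \deg\,(f,a)^*\cP = n \deg\,(1,j)^*\cP$. Finally,
\[
	(1 \times j)^*\cP \simeq \OO_{C \times C}\big(\Delta - \{p\} \times C - C \times \{p\}\big),
\]
and this bundle has degree $(2-2g)-2=-2g$ on the diagonal $\Delta$.
\end{proof}

\section{Consequences of the Main Theorem}\label{s:consequences}

Throughout this section we assume Main Theorem (a).

\subsection{Nilpotent Higgs fields}\label{ss:higgs}

\begin{proof}[Proof of Main Corollary (a)]
Set $\rho=r(r-1)/2$. We are free to replace $C$ by an \'etale cover, so assume that $g-1>5\rho$. Let $f \colon D \to C$ be given by Main Theorem (a) with $\eps=\frac1{20}$, and let $n=\deg f$.

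Given $E$ of rank $r$, choose subbundles $E_2 \subset E_3 \subset \cdots \subset E_r=E$, where $E_{k-1}$ has maximal degree among the rank $k-1$ subbundles of $E_k$. Set $F_k=f^*E_k$ for $k \ge 2$, let $F_1 \subset F_2$ be a line subbundle of maximal degree, and let $F_0=0$. By (\ref{eq:MS}) and the choice of $f$,
\[
	\deg \sHom(F_{k-1},F_k/F_{k-1}) \le
	\begin{cases}
		(k-1)gn & \text{if $k \ge 3$;} \\
		\frac45(g-1)n & \text{if $k=2$.}
	\end{cases}
\]
Let $\mathfrak{n}$ be the bundle of endomorphisms of $f^*E$ that send each $F_k$ into $F_{k-1}$. It has rank $\rho$ and a filtration with quotients $\sHom(F_k/F_{k-1},F_{k-1})$ for $2 \le k \le r$. Riemann--Roch gives
\begin{align*}
	\chi(\mathfrak{n} \otimes K_D) &\ge \rho(g-1)n - (\rho-1)gn - \tfrac45(g-1)n \\
	&= \left( \tfrac15(g-1)-\rho+1 \right) n > 0.
\end{align*}
A nonzero section of $\mathfrak{n} \otimes K_D$ is a nonzero nilpotent Higgs field on $f^*E$.
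\end{proof}

\subsection{Global generation}\label{ss:generation}

To pass from subbundles to sections we pull back theta functions along isogenies. This device appears in \cite{Ray82} and in \cite{Deb06}, and we make no claim of novelty for the next two lemmas.

\begin{lem}\label{l:line_bundle}
Let $M$ be a line bundle of positive degree on $C$. There are an \'etale cover $h \colon D \to C$ and a subspace $W \subset H^0(h^*M)$ such that $W$ generates $h^*M$ and the cup product
\[
	W \otimes h^*H^1(\OO_C) \to H^1(h^*M)
\]
is zero.
\end{lem}

\begin{proof}
Let $d=\deg M$. By (J1) there is a line bundle $\cL$ of class $d\theta$ with $j^*\cL \simeq M^g$. Take $m=2g$. Since $\Pic^0(J)$ is divisible, $[m]^*\cL \simeq \cM^g$ for some $\cM$ of class $4gd\theta$. On $C_m$, the line bundles $f^*M$ and $a^*\cM$ have the same $g$th power, so they become isomorphic on a further \'etale cover $D \to C_m$.

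Let $h \colon D \to C$ and $b \colon D \to J$ be the resulting maps, and let $W$ be the image of $H^0(J,\cM)$ in $H^0(b^*\cM)=H^0(h^*M)$. It generates $h^*M$ by (J3). By (J1) and the relation $[m] \circ b=j \circ h$, every class in $h^*H^1(\OO_C)$ is pulled back along $b$. The products in question are therefore pulled back from $H^1(J,\cM)=0$.
\end{proof}

\begin{lem}\label{l:extension}
Let $0 \to A \to E \to B \to 0$ be an extension of line bundles of positive degree on $C$. Then $E$ becomes globally generated on an \'etale cover.
\end{lem}

\begin{proof}
After an \'etale double cover, we can find a line bundle $M$ such that $M$, $A'=A \otimes M^{-1}$ and $B'=B \otimes M^{-1}$ all have positive degree. After a further \'etale cover, Lemma \ref{l:line_bundle} lets us assume that $A'$ and $B'$ are globally generated. Now choose $h$ and $W$ for $M$ as in that lemma.

Let $u$ be a nonzero section of $A'$. Multiplication by $u$ maps $H^1(\OO_C)$ onto $H^1(A')$. So for $v \in H^0(B')$, the obstruction to lifting $v$ to $E \otimes M^{-1}$ has the form $u\xi$ with $\xi \in H^1(\OO_C)$. For $w \in W$, the obstruction to lifting $w \cdot h^*v \in H^0(h^*B)$ to $h^*E$ is then $h^*u \cdot (w \cdot h^*\xi)=0$. The sections $w \cdot h^*v$ generate $h^*B$, and $h^*A=h^*A' \otimes h^*M$ is globally generated. Hence $h^*E$ is globally generated.
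\end{proof}

\begin{proof}[Proof of Main Corollary (b)]
Choose $\eps>0$ with $\deg E>(\frac34+\eps)(g-1)$, and let $f$ be given by Main Theorem (a). A line subbundle $A \subset f^*E$ of maximal degree satisfies
\[
	2\deg A = \deg f \cdot \deg E - s_1(f^*E) > 0.
\]
The quotient $f^*E/A$ has positive degree because $f^*E$ is ample, so Lemma \ref{l:extension} applies. When $g=2$, every ample bundle has degree at least $1>\frac34$.
\end{proof}

\section{Bundles of rank two}\label{s:rank_two}

In this section $D=C_2$ and $n=4^g$, and $f$ and $a$ are the maps of \S\ref{ss:homology}. Fix $\kappa$ as in (J4). For $z=(x,N) \in D$, set
\[
	A_z = \kappa \otimes N \otimes \OO_C(p).
\]
The relation $N^2 \simeq \OO_C(x-p)$ gives
\begin{equation}\label{eq:A}
	A_z^2 \simeq K_C(x+p), \qquad A_z(-p) \simeq \kappa \otimes N, \qquad A_z(-x) \simeq \kappa \otimes N^{-1}.
\end{equation}

\subsection{Transporting nilpotent endomorphisms}\label{ss:transport}

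Let $E$ be a bundle of rank two and let $V$ be its bundle of traceless endomorphisms. Then $V$ has rank three, and the trace pairing identifies $V$ with its dual.

\begin{lem}\label{l:transport}
Let $z=(x,N) \in D$ satisfy $x \ne p$ and $H^0(V \otimes \kappa \otimes N)=0$. Let $\sigma$ be a nonzero section of $V \otimes A_z$ whose value at $p$ is nilpotent. Then the value of $\sigma$ at $x$ is nonzero and nilpotent.
\end{lem}

\begin{proof}
The bundle $V \otimes \kappa \otimes N$ has Euler characteristic zero, so its $H^1$ vanishes too. By (\ref{eq:A}) and Serre duality,
\[
	H^0\big(V \otimes A_z(-x)\big) \simeq H^1(V \otimes \kappa \otimes N)^* = 0.
\]
Hence $\sigma(x) \ne 0$.

Regard $\sigma$ as a map $E \to E \otimes A_z$. Its determinant is a section of $A_z^2 \simeq K_C(x+p)$ that vanishes at $p$. It therefore lies in the subspace $H^0(K_C(x))$, which equals $H^0(K_C)$ by the residue theorem. So $\det \sigma$, as a section of $K_C(x+p)$, also vanishes at $x$. A $2 \times 2$ matrix with zero trace and zero determinant is nilpotent.
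\end{proof}

\subsection{The degree of the subbundle}\label{ss:degree}

\begin{prop}\label{p:rank_two}
Every rank two bundle $E$ of even degree on $C$ satisfies $s_1(f^*E) \le \frac34 gn$.
\end{prop}

\begin{proof}
After twisting, assume that $\deg E=0$. The condition $H^0(V \otimes \kappa)=0$ is open on $\Bun_{2,0}$ and holds for the trivial bundle. By Lemma \ref{l:specialize} we may assume it. Since $(p,\OO_C) \in D$ and $D$ is irreducible, a general point $z \in D$ then satisfies the hypotheses of Lemma \ref{l:transport}.

On $C \times D$, consider the bundles
\[
	\cB = V \otimes \kappa \otimes (1 \times a)^*\cP, \qquad \cA = \cB\big(\{p\} \times D\big).
\]
Their restrictions to $C \times \{z\}$ are $V \otimes \kappa \otimes N$ and $V \otimes A_z$. The first has no cohomology for general $z$. Thus $\pi_*\cB=0$, and $R^1\pi_*\cB$ is a torsion sheaf. By (J2) and Lemma \ref{l:degrees}, its length is
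\[
	-\deg \det R\pi_*\cB = 3 \deg a^*\Theta = \tfrac34 gn.
\]

By the normalization of $\cP$, the restriction of $\cA$ to $\{p\} \times D$ is isomorphic to $V_p \otimes \OO_D$. Pushing forward the restriction sequence gives an exact sequence
\[
	0 \to \pi_*\cA \to V_p \otimes \OO_D \to R^1\pi_*\cB.
\]
Choose a nonzero nilpotent element $v \in V_p$, and let $\Lambda \subset \pi_*\cA$ be the kernel of $\CC v \otimes \OO_D \to R^1\pi_*\cB$. This is a line bundle with
\begin{equation}\label{eq:lambda}
	\deg \Lambda \ge -\tfrac34 gn.
\end{equation}

The restriction of $\cA$ to the graph $\{(f(z),z)\} \simeq D$ is $f^*V \otimes G$, where
\[
	G = f^*\big(\kappa(p)\big) \otimes (f,a)^*\cP.
\]
By Lemma \ref{l:degrees}, $\deg G = gn-gn=0$. Evaluation along the graph gives a map $\Lambda \to f^*V \otimes G$, which we view as a twisted endomorphism
\[
	\varphi \colon f^*E \otimes \Lambda \to f^*E \otimes G.
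\]
At a general point $z$, the fiber of $\Lambda$ is spanned by a section of $V \otimes A_z$ with value $v$ at $p$. Lemma \ref{l:transport} shows that $\varphi$ is nonzero and nilpotent at $z$. Its kernel and image therefore generically coincide, and they determine a line subbundle $S \subset f^*E$. The map $\varphi$ induces a nonzero map of line bundles
\[
	(f^*E/S) \otimes \Lambda \to S \otimes G.
\]
Together with (\ref{eq:lambda}), this yields
\[
	s_1(f^*E) \le \deg (f^*E/S)-\deg S \le \deg G-\deg \Lambda \le \tfrac34 gn. \qedhere
\]
\end{proof}

\begin{ex}
The proposition answers Question \ref{q:segre} as soon as $g \ge 5$. For $g=5$, the cover has degree $1024$ and $g_D-1=4096$, but $s_1(f^*E) \le 3840$.
\end{ex}

\begin{proof}[Proof of Main Theorem (a)]
Take an \'etale cover $C' \to C$ of even degree $e$. Its genus is $g'=e(g-1)+1$, and every bundle pulled back to $C'$ has even degree. Let $f \colon D \to C$ be the composition of $C'_2 \to C'$ with this cover. Since $g_D-1=(g'-1)4^{g'}$, Proposition \ref{p:rank_two} gives
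\[
	s_1(f^*E) \le \frac34 \cdot \frac{g'}{g'-1}\,(g_D-1)
\]
for every rank two bundle $E$ on $C$. It remains to take $e$ large.
\end{proof}

\section{Bundles of coprime rank and degree}\label{s:coprime}

In higher rank we first construct a line subsheaf of exactly the predicted degree. We then use a theta group to show that it moves in a large linear system, so that it can be forced to acquire zeros. In this section $D=C_r$ and $n=r^{2g}$, and $f$ and $a$ are again the maps of \S\ref{ss:homology}.

\subsection{A large space of sections}\label{ss:sections}

\begin{lem}\label{l:sections}
Let $E$ be a bundle of rank $r$ with $\chi(E)=1$ and $H^1(E)=0$. There is a line bundle $L$ of degree $-gn/r$ on $D$ such that $h^0(f^*E \otimes L) \ge r^g$.
\end{lem}

\begin{proof}
Represent $R\pi_*(E \otimes \cP)$ by a map $K^0 \to K^1$ of vector bundles on $J$. The hypotheses say that $\rk K^0=\rk K^1+1$ and that the map is surjective at the origin. Set $\cT=(\det K^0)^{-1} \otimes \det K^1$, which has class $r\theta$ by (J2). By Cramer's rule, the maximal minors define a nonzero map from $\cT^{-1}$ to the kernel $\pi_*(E \otimes \cP)$. Equivalently, they define a nonzero section
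\[
	\sigma \in H^0(C \times J,\, E \otimes \cP \otimes \cT).
\]

Consider the surjective morphism
\[
	\Phi \colon D \times J \to C \times J, \qquad (z,\beta) \mapsto \big(f(z),\, a(z)+\beta\big).
\]
Let $L=(f,a)^*\cP \otimes a^*\cT$. By Lemma \ref{l:degrees}, its degree is $-2gn/r+gn/r=-gn/r$. Writing $\Theta_\beta=t_\beta^*\Theta \otimes \Theta^{-1} \in \Pic^0(J)$, we have $t_\beta^*\cT \simeq \cT \otimes \Theta_\beta^r$. So the restriction of $\Phi^*(\cP \otimes \cT)$ to $D \times \{\beta\}$ is
\[
	L \otimes f^*\beta \otimes a^*\Theta_\beta^r.
\]
By (J1), $a^*\Theta_\beta^r \simeq a^*[r]^*\Theta_\beta \simeq f^*j^*\Theta_\beta \simeq f^*\beta^{-1}$. The restriction is therefore $L$ for every $\beta$, and the seesaw theorem gives
\[
	\Phi^*(\cP \otimes \cT) \simeq L \boxtimes \cT'
\]
for some line bundle $\cT'$ on $J$. Restricting to $\{z\} \times J$ shows that $\cT'$ has class $r\theta$. We obtain a nonzero tensor
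\[
	\Phi^*\sigma \in H^0(D,f^*E \otimes L) \otimes H^0(J,\cT').
\]
Let $U \subset H^0(J,\cT')$ be the smallest subspace such that $\Phi^*\sigma$ lies in $H^0(f^*E \otimes L) \otimes U$. Then $0<\dim U \le h^0(f^*E \otimes L)$.

Each $\tau \in J[r]$ acts on $D$ over $C$, with $a(\tau z)=a(z)+\tau$. The map $\Phi$ is invariant under $(z,\beta) \mapsto (\tau z,\beta-\tau)$. This gives an isomorphism
\[
	\tau^*L \boxtimes t_{-\tau}^*\cT' \simeq L \boxtimes \cT'
\]
under which $\Phi^*\sigma$ is invariant. Restricting to slices shows that the corresponding factors are isomorphic. Since line bundles on $D \times J$ have only scalar automorphisms, the isomorphism is a product of isomorphisms of the two factors. Thus $\Phi^*\sigma$ is fixed by the tensor product of an automorphism of $H^0(f^*E \otimes L)$ and an element of the theta group of $\cT'$ lying over $-\tau$. That element must preserve $U$. As $\tau$ is arbitrary, $U$ is stable under the whole theta group, and (J3) gives $\dim U=r^g$.
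\end{proof}

\subsection{Imposing zeros}\label{ss:zeros}

\begin{prop}\label{p:coprime}
Every bundle $E$ of rank $r$ and degree congruent to $1$ modulo $r$ satisfies
\[
	s_1(f^*E) \le (r-1)(g_D-1)-(r^g-r).
\]
\end{prop}

\begin{proof}
After twisting, assume that $\chi(E)=1$, so $\deg E=r(g-1)+1$. The condition $H^1(E)=0$ is open, and it holds for $\kappa(p) \oplus \kappa^{\oplus (r-1)}$ with $\kappa$ as in (J4). By Lemma \ref{l:specialize} we may assume it. Let $L$ be given by Lemma \ref{l:sections}, and let $Z$ be an effective divisor of degree $r^{g-1}-1$ on $D$. Vanishing along $Z$ imposes at most $r^g-r$ conditions on the sections of $f^*E \otimes L$, so there is a nonzero map $L^{-1}(Z) \to f^*E$. Therefore
\begin{align*}
	s_1(f^*E) &\le n\big(r(g-1)+1\big)-gn-(r^g-r) \\
	&= (r-1)n(g-1)-(r^g-r). \qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Main Theorem (b)]
Choose $e \ge 1$ with $ed \equiv 1 \pmod r$, and an \'etale cover $C' \to C$ of degree $e$. Apply Proposition \ref{p:coprime} on $C'$. The correction term is positive because $C'$ has genus at least two.
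\end{proof}

\begin{rmk}
The number $r^g$ also counts the maximal line subbundles of a general bundle when there are finitely many. The relation between these subbundles and theta functions of level $r$ is studied by Oxbury (\cite{Oxb00}).
\end{rmk}

\section{Ramified covers}\label{s:ramified}

Write $\mu(E)=\deg E/\rk E$. It is well known that a single bundle acquires line subbundles of slope close to its own on suitable covers. To treat all bundles at once, we apply this fact to one bundle of large rank that maps to the general member of a given family. For the family of line bundles of degree zero, that auxiliary bundle is of the kind used in \cite{Ray82}.

\subsection{Line subbundles in a family}\label{ss:family}

\begin{lem}\label{l:single}
Let $R$ be a nonzero bundle on $C$ and let $\delta>0$. There are a cover $f \colon D \to C$ and a line subbundle $S \subset f^*R$ with $\deg S>(\mu(R)-\delta)\deg f$.
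\end{lem}

\begin{proof}
We may assume that $\delta$ is rational. On the bundle $\PP(R)$ of lines in $R$, let $\xi$ be the dual of the tautological subbundle and let $F$ be the class of a fiber. The class $\xi+(\mu(R)-\delta)F$ has top self-intersection $-\delta \rk R<0$. A nef class has nonnegative top self-intersection by Kleiman's theorem (\cite{Laz04}, Theorem 1.4.9), so this class has negative degree on some irreducible curve. That curve does not lie in a fiber. Take $D$ to be its normalization and $S$ the pullback of the tautological subbundle.
\end{proof}

\begin{lem}\label{l:family}
Let $T$ be an irreducible variety, let $\cE$ be a vector bundle on $C \times T$ whose restrictions $E_t$ have slope $\mu$, and let $\delta>0$. There are a cover $f \colon D \to C$ and a dense open subset $T^\circ \subset T$ such that the pullback of $\cE$ to $D \times T^\circ$ has a line subbundle of relative degree greater than $(\mu-\delta)\deg f$.
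\end{lem}

\begin{proof}
After shrinking $T$, embed it as a dense open subset of a projective variety $\overline{T}$, and extend $\cE$ to a torsion-free coherent sheaf on $C \times \overline{T}$. Let $H$ be an ample line bundle on $\overline{T}$, let $e=\dim T$, and let $q$ be the projection to $C$. The sheaves
\[
	R_m = q_*(\cE \otimes H^m)
\]
are torsion-free, hence locally free, and the higher direct images vanish for $m \gg 0$. Asymptotic Riemann--Roch on a general fiber of $q$ gives
\[
	\rk R_m = \rk(E_t)\,(H^e)\,\frac{m^e}{e!}+o(m^e).
\]
The complex $R\pi_*\cE$ on $\overline{T}$ has generic rank $\chi(E_t)$. Computing the Euler characteristic of $\cE \otimes H^m$ by means of $\pi$ therefore gives
\[
	\chi(R_m) = \chi(E_t)\,(H^e)\,\frac{m^e}{e!}+o(m^e).
\]
It follows that $\mu(R_m) \to \mu$.

For $m$ large, Lemma \ref{l:single} now provides $f$ and a line subbundle $S \subset f^*R_m$ with $\deg S>(\mu-\delta)\deg f$. By flat base change and adjunction, the inclusion corresponds to a nonzero map
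\[
	S \boxtimes H^{-m} \to (f \times 1)^*\cE.
\]
The target is torsion-free, so the map is nonzero on the fiber over the generic point of $T$. On that fiber, saturate the image. This gives a line subbundle of degree at least $\deg S$, which extends to a line subbundle over a dense open subset of $T$.
\end{proof}

\subsection{Subbundles of higher rank}\label{ss:higher}

\begin{prop}\label{p:ramified}
In the setting of Lemma \ref{l:family}, let $r$ be the rank of $\cE$ and let $0<k<r$. There is a cover $f \colon D \to C$ such that, for all $t$ in a dense open subset of $T$, the bundle $f^*E_t$ has a rank $k$ subbundle of degree greater than $(k\mu-\delta)\deg f$.
\end{prop}

\begin{proof}
We use induction on $k$, for all curves and families at once. The case $k=1$ is Lemma \ref{l:family}. For $k>1$, that lemma gives a cover $f_1 \colon D_1 \to C$ of degree $n_1$ and, after shrinking $T$, a line subbundle of relative degree $\lambda n_1$ with $\lambda>\mu-\delta/2$. The quotient is a family of bundles on $D_1$ of rank $r-1$ and slope $n_1(r\mu-\lambda)/(r-1)$. Apply the inductive hypothesis to it with $k-1$ and $n_1\delta/2$. This gives a cover $D \to D_1$ and subbundles of rank $k-1$ in the pulled-back quotients.

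Let $f \colon D \to C$ be the composition. The preimages of these subbundles in $f^*E_t$ have rank $k$, and their degree divided by $\deg f$ exceeds
\[
	\lambda+\frac{k-1}{r-1}(r\mu-\lambda)-\frac{\delta}{2}
	= k\mu+\frac{r-k}{r-1}(\lambda-\mu)-\frac{\delta}{2}
	> k\mu-\delta. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Main Theorem (c)]
Fix $k$ and a degree $d$. Choose an irreducible variety $T$ with a smooth morphism $T \to \Bun_{r,d}$, and apply Proposition \ref{p:ramified} to the corresponding family with $\delta=\eps/r$. Smooth morphisms are open, so the resulting cover satisfies $s_k(f^*E) \le \eps \deg f$ on a nonempty open substack of $\Bun_{r,d}$. By Lemma \ref{l:specialize}, the inequality holds on all of $\Bun_{r,d}$.

Up to twisting by line bundles, only finitely many pairs $(k,d)$ occur. By (\ref{eq:monotone}), any cover dominating the finitely many covers attached to these pairs has the required property.
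\end{proof}

\end{document}
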